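\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Image}{\operatorname{Im}}
\newcommand{\ddc}{dd^c}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\I}[1]{\mathcal{I}(#1)}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the injectivity theorem]
{A short proof of the injectivity theorem with multiplier ideal sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

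\begin{abstract}
We give a short proof of the injectivity theorem of Gongyo and Matsumura for singular hermitian line bundles on compact K\"ahler manifolds. We approximate the given metrics by metrics that are smooth on the whole manifold, and use the resolvent of the Laplacian in place of the harmonic projection. The proof needs no equisingular approximation, no complete K\"ahler metric on an open subset, and no uniform estimate on the \v{C}ech complex.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

All manifolds in this paper are complex and connected, and all line bundles are holomorphic. Our notation follows \cite{Dem} and \cite{GM}. Results of \cite{GM} are numbered as in its arXiv version of June 2014.

As a step toward the abundance conjecture, Demailly, Hacon, and P\u{a}un proposed the following statement, and proved it for plt pairs.

\begin{conj}[{\cite[Conjecture 1.3]{DHP}}]\label{conj}
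Let $(X,S+B)$ be a projective dlt pair with rational boundary and $\lfloor S+B\rfloor=S$. Suppose that $K_X+S+B$ is nef, and that $K_X+S+B\sim_{\mathbb Q}D\geq 0$ with $S\subseteq\Supp D\subseteq\Supp(S+B)$. Then, for sufficiently divisible $m\geq2$, every section of $\OO_S(m(K_X+S+B))$ extends to $X$.
\end{conj}

To treat reducible $S$, Gongyo and Matsumura established the injectivity theorem below (\cite[Theorem 1.3]{GM}). Our aim is to give a simpler proof of it.

\begin{thm}[Injectivity theorem, see Theorem \ref{main}]\label{intro-main}
Let $X$ be a compact K\"ahler manifold, and let $h_F$ and $h_L$ be singular metrics of semi-positive curvature on line bundles $F$ and $L$. Suppose that
\[
h_F=h_L^a\cdot h_\Delta
\]
for a real number $a>0$ and the metric $h_\Delta$ of an effective $\mathbb R$-divisor $\Delta$. If $0\neq s\in H^0(X,L)$ and $\sup_X|s|_{h_L}<\infty$, then multiplication by $s$ defines an injective map
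\[
\Phi_s\colon H^q(X,K_X\otimes F\otimes\I{h_F})\longrightarrow
H^q(X,K_X\otimes F\otimes L\otimes\I{h_Fh_L})
\]
for every $q$.
\end{thm}

Injectivity theorems go back to Tankeev \cite{Tan} and Koll\'ar \cite{Kol}. Enoki \cite{Eno} found a proof by harmonic forms for smooth metrics, and the analytic approach was developed by Ohsawa \cite{Ohs} and Fujino \cite{Fuj}. For arbitrary singularities, two methods have been used.

The first method is that of Matsumura \cite{Mat}, followed in \cite{GM} and \cite{FM}. It combines the equisingular approximation of \cite{DPS}, which rests on the Ohsawa--Takegoshi theorem, with harmonic theory for complete K\"ahler metrics on Zariski open sets. It also needs uniformly bounded solutions of $\dbar$-equations, which are constructed through the \v{C}ech complex. The second method, used by Cao--Demailly--Matsumura \cite{CDM} and Zhou--Zhu \cite{ZZ}, solves $\dbar$-equations approximately by twisted $L^2$-estimates, again on complements of analytic sets. It gives \cite[Theorem 2.1]{ZZ}, which is more general than the theorem proved here.

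The work closest to ours is Watanabe's recent extension of the first method to vector bundles (\cite[Theorem 1.6]{W1}). He starts from the representative of minimal norm, proves that its harmonic approximations converge strongly, and applies dominated convergence to curvature errors that are bounded and tend to zero almost everywhere. We share this outline. Strong convergence of harmonic approximations is also proved by Qing--Sun--Zhou \cite[Proposition 3.4]{QSZ}. Both papers rely on equisingular approximations and complete K\"ahler metrics.

Our contribution is the observation that the approximating metrics need not preserve the multiplier ideal sheaf. We take metrics that are smooth on all of $X$, with Laplacians $\Box_k$, and approximate the representative $u$ of minimal norm by
\[
u_k=(1+\Box_k)^{-1}u.
\]
One integration by parts and one weak limit show that $u-u_k$ and $\dbar^*_ku_k$ tend to zero (Proposition \ref{resolvent}). Enoki's computation on the compact manifold $X$, with one fixed K\"ahler form, then finishes the proof. Regularization by a resolvent is a classical device; in the context of singular metrics, it is used in \cite{W2} to recover $L^2$-minimal solutions.

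The smooth metrics we need are already provided by Demailly \cite[Th\'eor\`eme 9.1]{D82}. We nevertheless construct them directly, by convolution and a partition of unity (Lemma \ref{smoothing}). Apart from textbook facts, the proof therefore quotes only the description of the cohomology groups by $L^2$-forms and the classical Bochner--Kodaira--Nakano identity.

We also recall how the theorem yields the following result on Conjecture \ref{conj}, which is \cite[Corollary 4.5]{GM}.

\begin{cor}[=Corollary \ref{ext}]\label{intro-ext}
Let $S+B$ be a simple normal crossing $\mathbb Q$-divisor on a compact K\"ahler manifold $X$, with coefficients in $[0,1]$ and $\lfloor S+B\rfloor=S$. Suppose that
\begin{itemize}
\item $K_X+S+B\sim_{\mathbb Q}D\geq0$ with $S\subseteq\Supp D$;
\item $K_X+S+B$ has a singular metric $h$ of semi-positive curvature whose Lelong numbers vanish at all points of $S$.
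\end{itemize}
If $m\geq2$ and $m(K_X+S+B)$ is Cartier, then every section of $\OO_S(m(K_X+S+B))$ extends to $X$.
\end{cor}

The paper is organized as follows. Section \ref{sec-pre} states the standard facts we use and proves the smoothing lemma. Section \ref{sec-inj} contains the proof of Theorem \ref{intro-main}, and Section \ref{sec-ext} that of Corollary \ref{intro-ext}.

\section{Preliminaries}\label{sec-pre}

In this section $(X,\omega)$ is a compact K\"ahler manifold of dimension $n$, and $F$ is a line bundle with a fixed smooth metric $g$. We write $\ddc=\ii\partial\dbar$. Integrals over $X$ are taken with respect to $\omega^n/n!$.

\begin{defi}[Singular metrics and multiplier ideal sheaves]
A \emph{singular metric} on $F$ is given by $h=ge^{-\varphi}$ with $\varphi\in L^1(X)$, so that $|\cdot|^2_h=|\cdot|_g^2e^{-\varphi}$. Its \emph{curvature} is the current $\ii\Theta_h=\ii\Theta_g+\ddc\varphi$. If this current is semi-positive, we choose the quasi-plurisubharmonic (quasi-psh) representative of $\varphi$, which is bounded above. The \emph{multiplier ideal sheaf} $\I{h}$ consists of the holomorphic germs $f$ such that $|f|^2e^{-\varphi}$ is locally integrable.
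\end{defi}

For an effective $\mathbb R$-divisor $\Delta$, given locally by $\sum d_j\operatorname{div}(f_j)$, the metric $h_\Delta$ has the psh local weight $\sum d_j\log|f_j|^2$.

Let $h$ have semi-positive curvature. We denote by $L^{n,q}(h)$ the Hilbert space of $F$-valued $(n,q)$-forms $u$ with $\|u\|_h^2:=\int_X|u|_h^2<\infty$, and by $\lla\cdot,\cdot\rra_h$ its inner product. This space embeds continuously in $L^{n,q}(g)$. Hence $\dbar$, taken in the sense of currents on $X$, is a closed operator on the domain $\{u\in L^{n,q}(h)\mid\dbar u\in L^{n,q+1}(h)\}$.

\begin{thm}[{\cite[Proposition 5.7 and the proof of Theorem 5.11]{Dem}}]\label{dolbeault}
Let $h$ have semi-positive curvature. Then $\I{h}$ is coherent. The sheaves of $F$-valued $(n,q)$-forms $u$ with $|u|_h^2$ and $|\dbar u|_h^2$ locally integrable form a fine resolution of $K_X\otimes F\otimes\I{h}$. In particular,
\[
H^q(X,K_X\otimes F\otimes\I{h})\cong\Ker\dbar/\Image\dbar,
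\]
where the kernel and the image are taken in $L^{n,q}(h)$.
\end{thm}

\begin{lem}[Representatives of minimal norm]\label{minimal}
Every class in this group has a representative $u\in\Ker\dbar$ that is orthogonal to $\Image\dbar$ in $L^{n,q}(h)$.
\end{lem}

\begin{proof}
The cohomology of a coherent sheaf on $X$ is finite-dimensional. Thus $\dbar$ is a bounded operator from its domain, with the graph norm, to $\Ker\dbar$, and its image has finite codimension. By the open mapping theorem the image is closed. Now subtract from any representative its orthogonal projection to $\Image\dbar$.
\end{proof}

Next we consider smooth metrics. Let $W^m$ be the Sobolev space of forms with $m$ derivatives in $L^2$. Let $*$ be the $\mathbb C$-linear Hodge star operator, and let $\Lambda$ be the adjoint of $\omega\wedge\cdot$. For a real $(1,1)$-form $\alpha$ and an $F$-valued $(n,q)$-form $w$, put
\[
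\alpha[w]:=\langle\alpha\wedge\Lambda w,w\rangle .
\]
This function is linear in $\alpha$ and non-negative when $\alpha\geq0$. Moreover $\omega[w]=q|w|^2$.

\begin{thm}[{Bochner--Kodaira--Nakano identity, \cite[Chapter VII, \S1]{Dem-book}}]\label{BKN}
For a smooth metric $h$ on $F$ and an $F$-valued $(n,q)$-form $w\in W^1$, we have
\[
\|\dbar w\|_h^2+\|\dbar^*_hw\|_h^2
=\int_X\Big(|\dbar{*w}|_h^2+(\ii\Theta_h)[w]\Big).
\]
\end{thm}

Here we have used $D'^*=-{*}\dbar{*}$. The identity passes from smooth forms to $W^1$ by density.

The last lemma of this section is a weak form of \cite[Th\'eor\`eme 9.1]{D82}. Our proof combines convolution of the dual metric (see \cite{BP}, \cite{Rau}) with the gluing formula of \cite[Section 3]{D92}.

\begin{lem}[Smoothing]\label{smoothing}
Let $\theta$ be a smooth closed real $(1,1)$-form, and let $\varphi\in L^1(X)$ be quasi-psh with $\theta+\ddc\varphi\geq0$. There exist smooth functions $\varphi_k$, continuous functions $\lambda_k$, and a constant $C$ such that
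\begin{itemize}
\item[(1)] $\varphi\leq\varphi_k\leq C$, and $\varphi_k\to\varphi$ almost everywhere;
\item[(2)] $0\leq\lambda_k\leq C$, and $\lambda_k\to0$ almost everywhere;
\item[(3)] $\theta+\ddc\varphi_k\geq-\lambda_k\omega$.
\end{itemize}
\end{lem}

\begin{proof}
Cover $X$ by finitely many coordinate balls $U_i$ on which $\theta=\ddc p_i$ with $p_i$ smooth, so that $\phi_i:=\varphi+p_i$ is psh. Choose real smooth functions $\chi_i$ with compact supports $K_i\subset U_i$ and $\sum\chi_i^2=1$. Let $\rho_r(z)=r^{-2n}\rho(z/r)$ be a radial smoothing kernel, where $\rho$ is supported in $\{|z|\leq1\}$ and positive on $\{|z|\leq1/2\}$. For large $k$ and $r=1/k$, define
\[
\psi_i:=\log(e^{\phi_i}*\rho_r)-p_i\quad\text{near }K_i,
\qquad
\varphi_k:=\log\sum_i\chi_i^2e^{\psi_i}.
\]
The logarithm of an average of exponentials of psh functions is psh, so $\theta+\ddc\psi_i\geq0$. The mean value inequality gives $\varphi\leq\psi_i\leq C$.

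The function $e^{\phi_i}$ is psh, so its first derivatives are locally integrable. By Lebesgue's differentiation theorem, $\psi_i\to\varphi$ and $d\psi_i\to e^{-\varphi}d(e^\varphi)$ almost everywhere on $K_i$. This proves (1). These limits do not depend on $i$, so the functions
\[
f_i:=\psi_i-\varphi_k=-\log\sum_j\chi_j^2e^{\psi_j-\psi_i}
\]
satisfy
\begin{equation}\label{f-limit}
f_i\to0\quad\text{and}\quad df_i\to0\qquad\text{almost everywhere on }K_i.
\end{equation}

We claim that $f_i\leq C$ on $K_i$, uniformly in $k$. For $x\in K_i$, let $M_i(x,t)$ be the supremum of $\phi_i$ on the coordinate ball $B_i(x,t)$. It is convex and increasing in $\log t$. Hence, for a fixed small $t_0$ and all $t\leq t_0$,
\begin{equation}\label{doubling}
M_i(x,2t)-M_i(x,t)\leq M_i(x,2t_0)-M_i(x,t_0)\leq C.
\end{equation}
The last bound is uniform in $x$, because $M_i(x,t_0)$ is at least the mean of $\phi_i$ on $B_i(x,t_0)$. The mean value inequality for $e^{\phi_i}$ on the balls $B_i(y,r/4)\subset B_i(x,r/2)$, where $y\in B_i(x,r/4)$, gives the first inequality in
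\[
M_i(x,r/4)-C\leq\log(e^{\phi_i}*\rho_r)(x)\leq M_i(x,r).
\]
By \eqref{doubling}, it follows that $|\psi_i(x)-M_i(x,r)|\leq C$. For $x\in K_i\cap K_j$ we have $B_i(x,r)\subset B_j(x,Ar)$ with a uniform constant $A$, and $p_i-p_j$ is bounded near $K_i\cap K_j$. Using \eqref{doubling} again, we get $\psi_i\leq\psi_j+C$ on $K_i\cap K_j$. The claim follows.

Finally we apply $\ddc$ to the identity $\sum\chi_i^2e^{f_i}=1$. With $\xi_i:=2\partial\chi_i+\chi_i\partial f_i$, the result is
\begin{gather*}
\theta+\ddc\varphi_k=\sum_i\chi_i^2e^{f_i}(\theta+\ddc\psi_i)+R_k\geq R_k,\\
R_k:=\sum_ie^{f_i}\big(\ddc(\chi_i^2)-4\ii\,\partial\chi_i\wedge\dbar\chi_i+\ii\,\xi_i\wedge\overline{\xi_i}\big).
\end{gather*}
Since $\ii\,\xi_i\wedge\overline{\xi_i}\geq0$, the claim gives $R_k\geq-C\omega$. By \eqref{f-limit}, we have $R_k\to\sum\ddc(\chi_i^2)=0$ almost everywhere. We take for $\lambda_k$ the negative part of the smallest eigenvalue of $R_k$ with respect to $\omega$.
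\end{proof}

\section{The injectivity theorem}\label{sec-inj}

This section is devoted to Theorem \ref{intro-main}. The divisor $\Delta$ enters only through the inequality $\ii\Theta_{h_\Delta}\geq0$, so we prove the theorem in the following form.

\begin{thm}[Injectivity theorem]\label{main}
Let $h_F$ and $h_L$ be singular metrics on line bundles $F$ and $L$ over a compact K\"ahler manifold $X$. Suppose that
\[
\ii\Theta_{h_F}\geq a\ii\Theta_{h_L}\geq0
\]
for a real number $a>0$. If $0\neq s\in H^0(X,L)$ and $\sup_X|s|_{h_L}<\infty$, then multiplication by $s$ defines an injective map
\[
\Phi_s\colon H^q(X,K_X\otimes F\otimes\I{h_F})\longrightarrow
H^q(X,K_X\otimes F\otimes L\otimes\I{h_Fh_L})
\]
for every $q$.
\end{thm}

\begin{proof}
We rescale $s$ so that $|s|_{h_L}\leq1$. Multiplication by $s$ is a morphism between the resolutions of Theorem \ref{dolbeault} for $h_F$ and for $h_Fh_L$. Thus $\Phi_s$ is well defined and is induced by $u\mapsto su$. The case $q=0$ is clear, so let $q\geq1$.

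Take a class in the kernel of $\Phi_s$, and let $u\in L^{n,q}(h_F)$ be the representative given by Lemma \ref{minimal}. Then
\begin{equation}\label{setup}
\dbar u=0,\qquad u\perp\Image\dbar\ \text{ in }L^{n,q}(h_F),\qquad su=\dbar\gamma
\end{equation}
for some $\gamma\in L^{n,q-1}(h_Fh_L)$. We must show that $u=0$.

For smooth metrics, Enoki deduces $\dbar^*(su)=0$ from $\dbar^*u=0$, and concludes that $\|su\|^2=\lla\gamma,\dbar^*(su)\rra=0$. In Step 1 we smooth the metrics, and in Step 2 we write his deduction as an inequality. In Step 3 we construct the forms to which this inequality is applied. In Step 4 we pass to the limit.

\medskip
\noindent\textbf{Step 1 (The smoothing of $h_F$ and $h_L$)}
\smallskip

Fix a K\"ahler form $\omega$ on $X$ and smooth metrics $g$ on $F$ and $g_L$ on $L$. Write
\[
h_L=g_Le^{-\varphi'},\qquad h_F=ge^{-\varphi},\qquad\varphi=a\varphi'+\varphi''.
\]
The assumption says that
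\[
\ii\Theta_{g_L}+\ddc\varphi'\geq0,\qquad
(\ii\Theta_g-a\ii\Theta_{g_L})+\ddc\varphi''\geq0.
\]
Lemma \ref{smoothing}, applied to the quasi-psh representatives of $\varphi'$ and $\varphi''$, gives $(\varphi'_k,\lambda'_k)$ and $(\varphi''_k,\lambda''_k)$. Put
\begin{gather*}
\varphi_k:=a\varphi_k'+\varphi_k'',\qquad\lambda_k:=a\lambda_k'+\lambda_k'',\\
h_k:=ge^{-\varphi_k},\qquad h_{L,k}:=g_Le^{-\varphi_k'}.
\end{gather*}
These metrics are smooth on $X$. For a constant $C>0$ independent of $k$, we have:
\begin{itemize}
\item[(a)] $C^{-1}g\leq h_k\leq h_F$, and $\varphi_k\to\varphi$ almost everywhere.
\item[(b)] $C^{-1}g_L\leq h_{L,k}\leq h_L$. In particular $|s|_{h_{L,k}}\leq1$.
\item[(c)] $0\leq\lambda_k\leq C$, and $\lambda_k\to0$ almost everywhere.
\item[(d)] The form $P_k:=\ii\Theta_{h_k}+\lambda_k\omega$ satisfies $P_k\geq0$ and $P_k\geq a\ii\Theta_{h_{L,k}}$.
\end{itemize}
Both parts of (d) follow from $P_k\geq a(\ii\Theta_{h_{L,k}}+\lambda_k'\omega)$. From now on, a subscript $k$ on a norm, an inner product, or an adjoint refers to $h_k$, $h_{L,k}$, or $h_kh_{L,k}$, according to the bundle.

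\medskip
\noindent\textbf{Step 2 (Enoki's argument with an error term)}

\begin{prop}\label{enoki}
Every $\dbar$-closed $F$-valued $(n,q)$-form $w\in W^1$ satisfies
\[
\|\dbar^*_k(sw)\|_k^2\leq\Big(1+\frac1a\Big)\Big(\|\dbar_k^*w\|_k^2+q\int_X\lambda_k|w|_k^2\Big).
\]
\end{prop}

\begin{proof}
Since $s$ is holomorphic, we have $\dbar(sw)=0$ and $\dbar{*(sw)}=s\,\dbar{*w}$. By (d), we have $\ii\Theta_{h_kh_{L,k}}\leq(1+1/a)P_k$ and $P_k[w]\geq0$. Theorem \ref{BKN} for $sw$ and the bound $|s|_k\leq1$ therefore give
\begin{align*}
\|\dbar^*_k(sw)\|_k^2
&=\int_X|s|_k^2\Big(|\dbar{*w}|_k^2+(\ii\Theta_{h_kh_{L,k}})[w]\Big)\\
&\leq\Big(1+\frac1a\Big)\int_X\Big(|\dbar{*w}|_k^2+P_k[w]\Big).
\end{align*}
By Theorem \ref{BKN} for $w$, the last integral equals $\|\dbar_k^*w\|_k^2+q\int_X\lambda_k|w|_k^2$.
\end{proof}

\medskip
\noindent\textbf{Step 3 (An approximation of $u$ via the resolvent)}
\smallskip

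The Laplacian $\Box_k=\dbar\dbar_k^*+\dbar_k^*\dbar$ is a non-negative self-adjoint elliptic operator with smooth coefficients on a compact manifold. Hence $1+\Box_k$ maps $W^2$ bijectively onto $L^2$, and it is injective on currents. Since $u$ belongs to $L^{n,q}(g)$, we may define
\[
u_k:=(1+\Box_k)^{-1}u\in W^2.
\]

\begin{prop}\label{resolvent}
We have $\dbar u_k=0$, and
\[
E_k:=\|u-u_k\|_k^2+\|\dbar_k^*u_k\|_k^2\longrightarrow0\qquad(k\to\infty).
\]
\end{prop}

\begin{proof}
As $\dbar$ commutes with $\Box_k$, we have $(1+\Box_k)\dbar u_k=\dbar u=0$, and so $\dbar u_k=0$. Put $v_k:=\dbar_k^*u_k\in W^1$. The equation defining $u_k$ becomes $u=u_k+\dbar v_k$. Taking the inner product with $\dbar v_k$, we find
\begin{equation}\label{energy}
\lla u,\dbar v_k\rra_k=\|v_k\|_k^2+\|\dbar v_k\|_k^2=E_k.
\end{equation}
The Cauchy--Schwarz inequality and (a) then give $E_k\leq\|u\|_k^2\leq\|u\|_{h_F}^2$.

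Consequently, every subsequence has a further subsequence along which
\[
e^{-\varphi_k/2}v_k\rightharpoonup\alpha,\qquad
e^{-\varphi_k/2}\dbar v_k\rightharpoonup\beta
\]
weakly in the $L^2$-spaces of the fixed metric $g$. It suffices to show that $E_k\to0$ along such a subsequence.

By (a), the functions $e^{\varphi_k/2}$ are uniformly bounded and converge to $e^{\varphi/2}$ almost everywhere. Hence $v_k\rightharpoonup v:=e^{\varphi/2}\alpha$ and $\dbar v_k\rightharpoonup e^{\varphi/2}\beta$ in the same spaces. It follows that $\dbar v=e^{\varphi/2}\beta$ as currents on $X$. Moreover
\[
\|v\|_{h_F}=\|\alpha\|_g<\infty,\qquad\|\dbar v\|_{h_F}=\|\beta\|_g<\infty.
\]
Thus $\dbar v$ lies in $\Image\dbar$ for the singular metric $h_F$, and is orthogonal to $u$ by \eqref{setup}. On the other hand, $e^{-\varphi_k/2}u\to e^{-\varphi/2}u$ strongly in $L^{n,q}(g)$, by (a) and dominated convergence. So \eqref{energy} yields
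\[
E_k=\lla e^{-\varphi_k/2}u,\,e^{-\varphi_k/2}\dbar v_k\rra_g
\longrightarrow\lla e^{-\varphi/2}u,\beta\rra_g=\lla u,\dbar v\rra_{h_F}=0.\qedhere
\]
\end{proof}

\medskip
\noindent\textbf{Step 4 (The passage to the limit)}
\smallskip

By (a) and (c), we have
\[
\int_X\lambda_k|u_k|_k^2\leq2\int_X\lambda_k|u|_{h_F}^2+2C\|u-u_k\|_k^2.
\]
The first term on the right tends to zero by dominated convergence, and the second by Proposition \ref{resolvent}. Since also $\|\dbar_k^*u_k\|_k\to0$, Proposition \ref{enoki} with $w=u_k$ shows that
\[
\|\dbar_k^*(su_k)\|_k\longrightarrow0.
\]
Now we use $su=\dbar\gamma$. The forms $\gamma$ and $\dbar\gamma$ are in $L^2$, and $su_k$ is a limit of smooth forms in $W^1$. We may therefore integrate by parts:
\begin{align*}
\|su\|_k^2&=\lla su,s(u-u_k)\rra_k+\lla\gamma,\dbar_k^*(su_k)\rra_k\\
&\leq\|u\|_{h_F}\|u-u_k\|_k+\|\gamma\|_{h_Fh_L}\|\dbar_k^*(su_k)\|_k\longrightarrow0.
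\end{align*}
By (a) and (b), the left side is at least $C^{-2}\|su\|^2_{gg_L}$. Hence $su=0$. The zero set of $s$ has measure zero, so $u=0$. This proves Theorem \ref{main}, and with it Theorem \ref{intro-main}.
\end{proof}

\begin{rem}
The harmonic projection for $h_k$ could not replace the resolvent in Step 3, because it depends only on the class of $u$ in $H^q(X,K_X\otimes F)$. For example, let $X=\mathbb P^1$ and $F=\OO_X(p)$, with the metric $h_F$ defined by the point $p$. Then $H^1(X,K_X\otimes F\otimes\I{h_F})\cong\mathbb C$, whereas $H^1(X,K_X\otimes F)=0$. The resolvent also retains the small non-zero eigenvalues of $\Box_k$. In addition, it provides the uniformly bounded primitive $v_k$ of $u-u_k$ directly. In \cite[Proposition 3.4]{GM}, the corresponding bound comes from the \v{C}ech complex.
\end{rem}

\section{Proof of the corollary on the extension conjecture}\label{sec-ext}

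In this section we deduce Corollary \ref{intro-ext} from the injectivity theorem. The argument is that of \cite[Section 4]{GM}.

\begin{cor}\label{ext}
Under the assumptions of Corollary \ref{intro-ext}, put $G:=m(K_X+S+B)$. Then the restriction map $H^0(X,\OO_X(G))\to H^0(S,\OO_S(G))$ is surjective.
\end{cor}

\begin{proof}
Regard $h_D$ as a metric on $K_X+S+B$. Replacing $h$ by $\min(h,h_D)$ preserves semi-positivity and does not increase the Lelong numbers, so we may assume $h\leq h_D$. Choose a sufficiently divisible integer $\ell>0$ with $\ell D\geq S$, and put
\[
F:=\OO_X(G-S-K_X),\quad h_F:=h^{m-1}h_B,\quad L:=\OO_X(\ell D),\quad h_L:=h^\ell.
\]
Then $h_F=h_L^{(m-1)/\ell}h_B$, and the canonical section $s$ of $\ell D$ is bounded for $h_L$. Hence $\Phi_s$ is injective.

By Skoda's lemma (\cite[Lemma 5.6]{Dem}), if a psh function $\phi$ has Lelong number zero at a point, then for each $c>0$ the function $e^{-c\phi}$ is integrable near that point. The divisor $B$ has simple normal crossings and coefficients less than $1$. H\"older's inequality therefore shows that $\I{h_F}$ and $\I{h_Fh_L}$ are trivial along $S$. In particular, we have an exact sequence
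\[
0\to\OO_X(G-S)\otimes\I{h_F}\xrightarrow{\ \iota\ }\OO_X(G)\otimes\I{h_F}\to\OO_S(G)\to0.
\]
Let $t$ be the canonical section of $\ell D-S$. Locally, multiplication by $t$ sends $\I{h_F}$ into $\I{h_Fh_L}$. Indeed, along $S$ the latter ideal is trivial, and outside $S$ the sections $t$ and $s$ differ by a unit. Thus multiplication by $s$ factors through $\iota$. It follows that $\iota$ is injective on $H^1$, and the long exact sequence gives the assertion.
\end{proof}

\end{document}
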